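\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\nb}{\nabla^b}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\RQ}{\mathrm{Ric}(Q)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Classification of Hermitian manifolds with pair symmetric Bismut curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

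\begin{abstract}
Zhao and Zheng characterized Hermitian manifolds with Bismut parallel torsion (BTP) by four conditions on the Bismut curvature, the first two of which say that it is pair symmetric. We determine all Hermitian manifolds satisfying these two conditions alone, with no global assumption. By Theorem \ref{main}, each of them is locally the product of a BTP manifold and explicit conformally K\"ahler factors whose torsion is not parallel. In the complete case these factors are, up to scale, $\C^m$ with the metric $|dz|^2/(1+|z|^2)$. It follows that either one of the last two conditions of Zhao and Zheng can be deleted, that the other can be weakened to the constancy of one function, and that no further condition can be deleted.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of results}

A Hermitian manifold $(M^n,g)$ has exactly one connection which preserves the metric and the complex structure and whose torsion is a $3$-form. This is the Bismut, or Strominger, connection $\nb$ \cite{Bismut,Strominger}. We write $T^b$ and $R^b$ for its torsion and curvature. The metric is called {\em Bismut torsion parallel}, or {\em BTP}, if $\nb T^b=0$. Examples include K\"ahler manifolds, Vaisman manifolds and Bismut flat manifolds. All manifolds in this article are connected.

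Zhao and Zheng proved in \cite{ZZ1} that $g$ is BTP whenever $R^b$ has all the symmetries of a K\"ahler curvature tensor, and thereby settled a conjecture of Angella, Otal, Ugarte and Villacampa \cite{AOUV}. In \cite{ZZ} they extended this to a characterization of the whole BTP class. For vectors $X,Y,Z,W$ of type $(1,0)$ and a unitary frame $e$, put
\[
Q_{X\ov YZ\ov W}=R^b_{X\ov YZ\ov W}-R^b_{Z\ov YX\ov W},\qquad \RQ_{X\ov Y}=\sum_iQ_{X\ov Ye_i\ov e_i}.
\]
Let $\omega$ be the K\"ahler form, $\eta$ the $(1,0)$-form with $\partial\omega^{n-1}=-\eta\wedge\omega^{n-1}$, and $\chi$ the vector field with $g(Y,\ov\chi)=\eta(Y)$. According to \cite[Theorem 1.1]{ZZ}, $g$ is BTP if and only if
\begin{align}
&R^b_{XYZ\ov W}=0,\label{c1}\\
&R^b_{X\ov YZ\ov W}=R^b_{Z\ov WX\ov Y},\label{c2}\\
&\nb\RQ=0,\label{c3}\\
&\RQ_{\chi\ov Y}=0.\label{c4}
\end{align}
Conditions \eqref{c1} and \eqref{c2} together say that $R^b_{xyzw}=R^b_{zwxy}$ for all real tangent vectors. We then call $R^b$, and also $g$, {\em pair symmetric}. The other two conditions are of a more technical nature, and one would like to know what happens without them. The answer involves the following metrics.

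\begin{definition}\label{def:model}
A Hermitian manifold $(M^m,g)$ with $m\geq2$ is a {\em concircular model} if $g=f^{-1}\tilde g$, where $\tilde g$ is a K\"ahler metric and $f$ is a positive function such that, for some constant $\kappa$,
\begin{equation}\label{eq:model}
\Hess_{\tilde g}f=\kappa\,\tilde g,\qquad \mu:=\kappa f-\tfrac12|df|^2_{\tilde g}\neq0 .
\end{equation}
\end{definition}

The first equation forces $\mu$ to be constant. Our main result shows that these models account for the entire difference between pair symmetry and the BTP condition.

\begin{theorem}\label{main}
A Hermitian manifold $(M^n,g)$ satisfies \eqref{c1} and \eqref{c2} if and only if each point has a neighborhood which is holomorphically isometric to a product
\[
M_0\times M_1\times\cdots\times M_p,\qquad p\geq0,
\]
where $M_0$ is BTP $($possibly a point$)$ and $M_1,\dots,M_p$ are concircular models. The number $p$ and the dimensions of the factors do not depend on the point, and $g$ is BTP if and only if $p=0$.
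\end{theorem}

In particular, a locally irreducible pair symmetric metric is BTP or locally conformally K\"ahler. The models are easy to list.

\begin{proposition}\label{prop:list}
Locally and up to a constant multiple, the concircular models are exactly the metrics
\begin{equation}\label{eq:list}
\frac{g_C}{1+r^2},\qquad \frac{g_C}{1-r^2},\qquad \frac{g_C}{r^2-1},\qquad \frac{|dz|^2+g_K}{\mathrm{Re}\,z}
\end{equation}
in complex dimension at least $2$, on the set where the denominator is positive. Here $g_K$ is any K\"ahler metric, $z\in\C$, and $g_C=dr^2+r^2g_N$ is the K\"ahler cone over any Sasakian manifold $N$, with the vertex allowed when the cone is the flat $\C^m$.
\end{proposition}

The classification gives the following sharper form of the theorem of Zhao and Zheng.

\begin{theorem}\label{thm:crit}
Let $(M^n,g)$ be a Hermitian manifold satisfying \eqref{c1} and \eqref{c2}. Then the following are equivalent:
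\begin{enumerate}
\item $g$ is BTP;
\item the function $\tr\RQ$ is constant on some non-empty open set;
\item the function $\RQ_{\chi\ov\chi}$ is constant on some non-empty open set;
\item one of $|\eta|$ and $|T^b|$ is constant on some non-empty open set;
\item $\partial\ov\partial\omega^{n-1}=0$ on some non-empty open set;
\item $\nb\eta$ vanishes at one point.
\end{enumerate}
\end{theorem}

Together with two further examples, this determines which of the four conditions are needed.

\begin{corollary}\label{cor:opt}
A subset of the conditions \eqref{c1}--\eqref{c4} characterizes BTP metrics among all Hermitian metrics if and only if it contains \eqref{c1}, \eqref{c2}, and at least one of \eqref{c3} and \eqref{c4}.
\end{corollary}

Our last result is the global version of Theorem \ref{main}. For $m\geq2$, let $g_m$ denote the complete metric $|dz|^2/(1+|z|^2)$ on $\C^m$.

\begin{theorem}\label{thm:complete}
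A complete Hermitian manifold $(M^n,g)$ satisfies \eqref{c1} and \eqref{c2} if and only if its universal cover is holomorphically isometric to
\[
M_0\times(\C^{m_1},t_1g_{m_1})\times\cdots\times(\C^{m_p},t_pg_{m_p}),
\]
where $M_0$ is a complete BTP manifold, $m_a\geq2$, and the $t_a$ are positive constants. In this case $M$ is the total space of a flat unitary vector bundle of rank $m_1+\cdots+m_p$ over a complete BTP manifold. If the volume of $M$ is finite, then $p=0$.
\end{theorem}

Let us comment on related work. For a metric connection with skew-symmetric torsion, Ivanov \cite[Lemma 3.4]{Iv} showed that the curvature is pair symmetric exactly when the torsion is a Killing form, that is, when its Levi-Civita derivative is a $4$-form. So Theorem \ref{main} describes the Hermitian metrics for which $d^c\omega$ is Killing. Ivanov and Stanchev \cite[\S3]{IS} proved that under pair symmetry the identity $d\,\mathrm{Scal}=2\,\mathrm{div}\,\mathrm{Ric}$ holds for such a connection exactly when the torsion has constant length. Combined with Theorem \ref{thm:crit}, this says that $g$ is BTP if and only if $R^b$ is pair symmetric and satisfies this contracted Bianchi identity.

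There are also related results in locally conformally K\"ahler geometry. A compact manifold of this type with holomorphic Lee field is Vaisman if the metric is Gauduchon or the Lee field has constant length, by Moroianu, Moroianu and Ornea \cite{MMO}. The same holds if the metric is of the form $\ii\partial\ov\partial f/f$ on a cover, by Istrati \cite{Ist}. The first equation in \eqref{eq:model} is classical; see Tashiro \cite{Ta}.

Our starting point is the set of first order identities of \cite{ZZ}, recalled in Lemma \ref{lem:ZZ}. The Bochner type computation in \cite{ZZ} uses both \eqref{c3} and \eqref{c4}, and we proceed differently. In \S\ref{sec2} we show that the Chern torsion $T$ and its derivative $S$ satisfy a closed differential system, whose commutators give {\em linear} flows that move $T$ and fix $S$. A first integral makes the orbits bounded. In \S\ref{sec3} we deduce that each irreducible block of $S$ is a multiple of the identity. Theorem \ref{main} is proved in \S\ref{sec4}, and its consequences in \S\ref{sec5}.

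\section{The torsion and its covariant derivative}\label{sec2}

We begin with some notation from linear algebra. Let $V$ be a Hermitian vector space with inner product $(\,,)$, linear in the first variable, and unitary basis $e_1,\dots,e_n$. We declare the $e_i\wedge e_k$ with $i<k$ to be a unitary basis of $\Lambda^2V$. Adjoints are denoted by $^*$ and Hilbert--Schmidt norms by $\|\cdot\|$. Define $\epsilon_X:V\to\Lambda^2V$ by $\epsilon_XY=Y\wedge X$, so that
\[
\epsilon_W^*(Y\wedge Z)=(Z,W)Y-(Y,W)Z .
\]
An endomorphism $F$ of $V$ acts on $\Lambda^2V$ by $\wh F(Y\wedge Z)=FY\wedge Z+Y\wedge FZ$, and $\wh F=\sum_k\epsilon_{e_k}F\epsilon_{e_k}^*$. For a linear map $\tau:\Lambda^2V\to V$ and a self-adjoint operator $S$ on $\Lambda^2V$ we put
\[
\tau_X=\tau\epsilon_X,\qquad S_{\ov W}=\epsilon_W^*S,\qquad h_{X\ov W}=\epsilon_W^*S\epsilon_X,\qquad s=\sum_kh_{e_k\ov e_k},
\]
and we define $\chi_\tau\in V$ by $(X,\chi_\tau)=\tr\tau_X$. Then $h_{X\ov W}^*=h_{W\ov X}$, and for $\alpha\in\Lambda^2V$,
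\begin{equation}\label{eq:basic}
(S_{\ov W}\alpha,Z)=-(S_{\ov Z}\alpha,W),\qquad \tr h_{X\ov W}=(sX,W),\qquad \tr(S\wh F)=\tr(sF).
\end{equation}

\begin{definition}
We say that $\tau$ is {\em compatible} with $S$ if for all $X,W\in V$,
\begin{equation}\label{eq:A}
h_{X\ov W}\,\tau+\tau_XS_{\ov W}=S_{\ov W}\,\wh{\tau_X}+\tau\,\wh{h_{X\ov W}} .
\end{equation}
With $K_X=\epsilon_X\epsilon_X^*S$, the {\em $S$-orbit} of $\tau$ is its orbit under the group generated by the linear maps
\begin{equation}\label{eq:flow}
\Phi^X_t(\tau)=e^{\ii\,t\,h_{X\ov X}}\;\tau\;e^{\ii\,tK_X},\qquad X\in V,\ t\in\mathbb R .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:trace}
If $\tau$ is compatible with $S$ and $w=\chi_\tau$, then $s\tau=S_{\ov w}$.
\end{lemma}

\begin{proof}
Composing \eqref{eq:A} with $\epsilon_Y$ and writing $\alpha=Y\wedge X$, we get
\[
[h_{X\ov W},\tau_Y]+[\tau_X,h_{Y\ov W}]=h_{(\tau\alpha)\ov W}+\tau_{S_{\ov W}\alpha}.
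\]
Taking the trace gives $(s\tau\alpha,W)=-(S_{\ov W}\alpha,w)=(S_{\ov w}\alpha,W)$.
\end{proof}

Now let $(M^n,g)$ be a Hermitian manifold, $V=T^{1,0}M$ and $(X,Y)=g(X,\ov Y)$. Let $T:\Lambda^2V\to V$ be the torsion of the Chern connection $\nabla^c$, with components $T(e_i\wedge e_k)=\sum_jT^j_{ik}e_j$. We have $\eta(X)=\tr T_X$, so $\chi=\chi_T$. By \cite[\S2]{ZZ},
\begin{equation}\label{eq:conn}
\begin{gathered}
\nb_X=\nabla^c_X+T_X,\qquad \nb_{\ov X}=\nabla^c_{\ov X}-T_X^*\qquad\text{on }V,\\
T^b(e_i,e_j)=-\sum_kT^k_{ij}e_k,\qquad T^b(e_i,\ov e_j)=\sum_k\big(T^j_{ik}\ov e_k-\ov{T^i_{jk}}e_k\big).
\end{gathered}
\end{equation}
Thus $g$ is BTP if and only if $\nb T=0$, and $|T^b|$ is a constant multiple of $\|T\|$. An index after a comma denotes a $\nb$-derivative. As in \cite{ZZ}, let $B_{i\bar j}=\sum_{k,r}T^j_{kr}\ov{T^i_{kr}}$, $\phi^j_i=\sum_rT^j_{ir}\ov{\eta_r}$ and
\[
P^{j\ell}_{ik}=\sum_r\big(T^r_{ik}\ov{T^r_{j\ell}}+T^j_{ir}\ov{T^k_{\ell r}}-T^j_{kr}\ov{T^i_{\ell r}}-T^\ell_{ir}\ov{T^k_{jr}}+T^\ell_{kr}\ov{T^i_{jr}}\big).
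\]

\begin{lemma}[{\cite[Proposition 2.5, Lemma 3.1 and its proof]{ZZ}}]\label{lem:ZZ}
On any Hermitian manifold:
\begin{enumerate}
\item Condition \eqref{c1} holds if and only if $\nb_XT=0$ for all $X\in V$. In this case $T$ satisfies the Jacobi identity, that is, $T_XT=T\,\wh{T_X}$.
\item Condition \eqref{c2} holds if and only if $T^j_{ik,\bar\ell}=-T^\ell_{ik,\bar j}=\ov{T^i_{j\ell,\bar k}}$. In this case
\begin{equation}\label{eq:Q}
Q_{i\bar jk\bar\ell}=-3T^j_{ik,\bar\ell}-P^{j\ell}_{ik},\qquad \RQ_{i\bar j}=B_{i\bar j}-\phi^j_i-\ov{\phi^i_j}-3\eta_{i,\bar j}.
\end{equation}
\end{enumerate}
\end{lemma}

The second formula in \eqref{eq:Q} is the trace of the first. For the rest of this section we assume that $g$ is pair symmetric. By the lemma,
\[
S^{j\ell}_{ik}=\big(S(e_i\wedge e_k),e_j\wedge e_\ell\big):=T^j_{ik,\bar\ell}
\]
defines a self-adjoint operator $S$ on $\Lambda^2V$, and $g$ is BTP if and only if $S=0$. We have $\nb_{\ov W}T=S_{\ov W}$. Differentiating the Jacobi identity in the direction $\ov W$ shows that {\em $T$ is compatible with $S$}.

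The Killing equation for forms is known to be of finite type \cite{Se}. In our situation it closes up without any curvature term.

\begin{lemma}\label{lem:system}
Put $L_X=\wh{T_X}+\epsilon_XT$. Then
\begin{equation}\label{eq:system}
\nb_XT=0,\qquad\nb_{\ov X}T=S_{\ov X},\qquad\nb_XS=-\tfrac12SL_X,\qquad\nb_{\ov X}S=-\tfrac12L_X^*S .
\end{equation}
Moreover, the function $2\tr S+\|T\|^2+|\eta|^2$ is constant.
\end{lemma}

\begin{proof}
Since $R^b_{XY}=0$ and $T^b(X,Y)=-T(X\wedge Y)$, the Ricci identity reads $(\nb)^2_{X,Y}-(\nb)^2_{Y,X}=\nb_{T(X\wedge Y)}$. Apply it to $T^*$, which satisfies $\nb_YT^*=S\epsilon_Y$, and evaluate on $Z$. The result is
\[
(\nb_XS)(Y\wedge Z)+(\nb_YS)(Z\wedge X)=S\big(T(X\wedge Y)\wedge Z\big).
\]
This equation and its two cyclic permutations give
\[
2(\nb_XS)(Y\wedge Z)=S\big(T(X\wedge Y)\wedge Z+T(Z\wedge X)\wedge Y-T(Y\wedge Z)\wedge X\big)=-SL_X(Y\wedge Z).
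\]
This is the third equation in \eqref{eq:system}, and the fourth is its adjoint.

By \eqref{eq:basic} we have $\nb_X\eta=0$ and $(\nb_{\ov W}\eta)(X)=(sX,W)$. Therefore
\[
X(2\tr S)=-\tr(sT_X)-\tr(S\epsilon_XT),\qquad X\|T\|^2=\tr(TS\epsilon_X),\qquad X|\eta|^2=(sX,\chi).
\]
Lemma \ref{lem:trace} gives $\tr(sT_X)=\tr h_{X\ov\chi}=(sX,\chi)$, so the three derivatives add up to zero.
\end{proof}

The next proposition reduces the problem to linear algebra in one tangent space.

\begin{proposition}\label{prop:orbit}
At each point of $M$, the $S$-orbit of $T$ is bounded and all its elements are compatible with $S$.
\end{proposition}

\begin{proof}
Regard $T$ and $S$ as functions on the bundle of unitary frames, with values in tensors over $\C^n$. Fix $X\in\C^n$ and write $h=h_{X\ov X}$, $K=K_X$. Let $E$ be the complex vector field whose value at a frame $e$ is the $\nb$-horizontal lift of $\sum_iX_ie_i$. The derivatives of $T$ and $S$ along $E$ and $\ov E$ are given by \eqref{eq:system}. In particular $\ov E(L_X)=\wh h+K$ and $E(L_X^*)=\wh h+K^*$. Since $K^*S=SK$, we obtain
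\begin{align*}
-2[E,\ov E]\,T&=S_{\ov X}L_X=S_{\ov X}\wh{T_X}+hT,\\
-2[E,\ov E]\,S&=(\wh h+K^*)S-S(\wh h+K)=\wh hS-S\wh h .
\end{align*}
The function $\ii h$ takes values in $\mathfrak u(n)$. By equivariance there is a real vertical vector field $v$ with $v(T)=\ii(hT-T\wh h)$ and $v(S)=\ii(\wh hS-S\wh h)$. The vector field $\xi_X=-2\ii[E,\ov E]-v$ is real, and by \eqref{eq:A},
\[
\xi_X(S)=0,\qquad \xi_X(T)=\ii\big(S_{\ov X}\wh{T_X}+T\wh h\big)=\ii\,(hT+TK).
\]
So along an integral curve of $\xi_X$ the tensors $S,h,K$ are constant, and $T$ evolves by $\Phi^X_t$.

Fix a frame, with values $(T,S)$, and vectors $X_1,\dots,X_r\in\C^n$. Put $\tau(t)=\Phi^{X_r}_{t_r}\cdots\Phi^{X_1}_{t_1}(T)$ for $t\in\mathbb R^r$. For small $t$, the pair $(\tau(t),S)$ is the value of our two functions at another frame. Hence $\tau(t)$ satisfies \eqref{eq:A}, and by Lemma \ref{lem:system},
\[
\|\tau(t)\|^2+|\chi_{\tau(t)}|^2=\|T\|^2+|\eta|^2 .
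\]
Both identities are real analytic in $t$, so they hold for all $t\in\mathbb R^r$.
\end{proof}

\section{Splitting and rigidity of compatible pairs}\label{sec3}

In this section $V$ is a Hermitian vector space and $S$ is a self-adjoint operator on $\Lambda^2V$. A subspace of $V$ is called {\em invariant} if it is preserved by all the $h_{X\ov W}$. This family of operators is closed under adjoints. So there is an orthogonal decomposition
\begin{equation}\label{eq:blocks}
V=V_0\oplus V_1\oplus\cdots\oplus V_p,
\end{equation}
where $V_0=\{Y: S(Y\wedge V)=0\}$ is their common kernel and $V_1,\dots,V_p$ are minimal non-zero invariant subspaces. We call $V_1,\dots,V_p$ the {\em blocks} of $S$.

\begin{lemma}\label{lem:split}
\begin{enumerate}
\item $S=S_1+\cdots+S_p$, where $S_a$ is a non-zero operator on $\Lambda^2V_a$, extended by zero on the orthogonal complement. In particular $\dim V_a\geq2$ for $a\ge1$. Every invariant subspace is the sum of some blocks and a subspace of $V_0$, so the blocks are unique up to order.
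\item If $\tau$ is compatible with $S$, then
\begin{equation}\label{eq:adapted}
\tau(V_a\wedge V_a^\perp)=0,\qquad\tau(V\wedge V_a^\perp)\subseteq V_a^\perp,\qquad 1\leq a\leq p.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The expression $(h_{X\ov W}Y,Z)=(S(Y\wedge X),Z\wedge W)$ vanishes when $Y$ and $Z$ lie in different summands of \eqref{eq:blocks}. By skew-symmetry, it vanishes on vectors taken from the summands unless all four lie in the same block. This gives $S=\sum S_a$. If an invariant subspace $V'$ is not orthogonal to a block $V_a$, then $h_{X\ov W}V'$ is a non-zero subspace of $V'\cap V_a$ for some $X,W\in V_a$. Hence $V_a\subseteq V'$.

(2) Let $X\perp V_a$ and $G=\tau_X$. For $W\in V_a$ we have $h_{X\ov W}=0$, so \eqref{eq:A} becomes $GS_{\ov W}=S_{\ov W}\wh G$. Define an operator on $V\otimes V$ by
\[
\Sigma(Y\otimes Z)=\sum_\ell S_{\ov e_\ell}(Y\wedge Z)\otimes e_\ell,
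\]
where $e_\ell$ runs through a unitary basis of $V_a$. Its matrix entries are the components of $S_a$, so it is self-adjoint and commutes with the interchange of the two factors. With $G_1=G\otimes\Id$ and $G_2=\Id\otimes G$ we have $G_1\Sigma=\Sigma(G_1+G_2)$. Interchanging the factors gives $G_2\Sigma=G_1\Sigma$. As $G_1$ commutes with $G_2^*$,
\[
\tr\big(\Sigma G_1(\Sigma G_2)^*\big)=\tr\big((G_2\Sigma)^*G_1\Sigma\big)=\|G_1\Sigma\|^2 .
\]
Therefore
\[
\|G_1\Sigma\|^2=\|\Sigma G_1+\Sigma G_2\|^2=\|\Sigma G_1\|^2+\|\Sigma G_2\|^2+2\|G_1\Sigma\|^2,
\]
and so $G_1\Sigma=\Sigma G_1=0$. Thus $G$ and $G^*$ annihilate the images of the $S_{\ov W}$ with $W\in V_a$. These images span a non-zero invariant subspace of $V_a$, which must be $V_a$. Hence $GV_a=0$ and $GV\perp V_a$.
\end{proof}

We now treat a single block. This is the main step of the classification.

\begin{proposition}\label{prop:rigid}
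Suppose that $V$ itself is a block of $S$. Let $\tau_0\neq0$ have a bounded $S$-orbit, all of whose elements are compatible with $S$. Then $S=c\Id$ with $c\in\mathbb R\setminus\{0\}$, and $\tau_0(X\wedge Y)=\lambda(Y)X-\lambda(X)Y$ for some $\lambda\in V^*$.
\end{proposition}

\begin{proof}
{\em Step 1: $S$ is semidefinite.} Let $\Gamma\subseteq GL(\Lambda^2V)$ be the group generated by the $e^{\ii tK_X}$. It fixes $\ker S$ pointwise. It preserves the Hermitian form $(S\cdot,\cdot)$, because $SK_X$ is self-adjoint.

We claim that every proper $\Gamma$-invariant complex subspace $A\subset\Lambda^2V$ lies in $\ker S$. Indeed, $A$ is preserved by each $K_X$, and by polarization by each $\epsilon_XS_{\ov W}$. So $S_{\ov W}A$ is contained in the proper subspace $V'=\{Y:Y\wedge V\subseteq A\}$ of $V$. For $Y\in V'$ it follows that $h_{X\ov W}Y=S_{\ov W}(Y\wedge X)\in V'$. Thus $V'$ is invariant, hence zero, and $SA=0$ as claimed. In particular, $\Gamma$ acts irreducibly on $U=\Lambda^2V/\ker S$.

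The left factor in \eqref{eq:flow} is unitary and the orbit of $\tau_0$ is bounded. So $\alpha\mapsto\sup_{\gamma\in\Gamma}|\tau_0\gamma\alpha|$ is a finite, non-zero, $\Gamma$-invariant seminorm on $\Lambda^2V$. By the claim its null space lies in $\ker S$, so its quotient seminorm on $U$ is an invariant norm. The image of $\Gamma$ in $GL(U)$ therefore has compact closure and preserves a positive definite Hermitian form. By Schur's lemma, the form induced on $U$ by $(S\cdot,\cdot)$ is a real multiple of this one. So $S$ is semidefinite.

The hypotheses are unchanged when $S$ is replaced by $-S$, so we assume $S\geq0$. Since $V_0=0$ and $(sY,Y)=\sum_k(S(Y\wedge e_k),Y\wedge e_k)$, the operator $s$ is positive definite.

\smallskip
{\em Step 2: an element of minimal rank.} Let $\mathcal T$ be the complex span of the orbit of $\tau_0$. Its elements are compatible with $S$. By differentiating \eqref{eq:flow} and polarizing, we see that $\mathcal T$ is preserved by the operators
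\[
D_{X\ov W}\tau=h_{X\ov W}\tau+\tau\epsilon_XS_{\ov W},\qquad D\tau=\sum_kD_{e_k\ov e_k}\tau=s\tau+2\tau S .
\]
Take $\tau\in\mathcal T\setminus\{0\}$ of minimal rank. The operator $D$ is self-adjoint, and $e^{tD}\tau=e^{ts}\tau e^{2tS}$ has the same rank as $\tau$. As $t\to\infty$, the normalization of $e^{tD}\tau$ converges to an eigenvector of $D$ in $\mathcal T$, whose rank is no larger. So we may assume that $\tau$ is an eigenvector of $D$. Then its image $I$ satisfies $sI=I$.

By Lemma \ref{lem:trace}, $\tau=s^{-1}S_{\ov w}$ with $w=\chi_\tau$. We scale $\tau$ so that $|w|=1$. The image of $S_{\ov w}$ is $I$, and $w\perp I$ by \eqref{eq:basic}. Let $\Pi$ be the orthogonal projection onto $I$. For any $X$,
\[
D_{X\ov w}\tau=G\tau,\qquad\text{where }G=h_{X\ov w}+s^{-1}h_{X\ov w}\,s\ \text{ maps $I$ to $I$}.
\]
If $\zeta$ is an eigenvalue of $G|_I$, then $(G-\zeta)\tau\in\mathcal T$ has smaller rank than $\tau$, so it is zero. Hence $G|_I=\zeta\Id$. In a basis of $I$ where $s$ is diagonal with entries $s_i>0$, this reads $(1+s_j/s_i)(h_{X\ov w})_{ij}=\zeta\delta_{ij}$. So $h_{X\ov w}|_I$ is a scalar. The scalar is determined by $(X,w)=\tr\tau_X=\tr(s^{-1}h_{X\ov w})$, and we find
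\[
S_{\ov w}(Y\wedge X)=c\,(X,w)\,Y\qquad(Y\in I,\ X\in V),\qquad c=1/\tr(s^{-1}|_I)>0.
\]
The operator $h_{w\ov w}$ is self-adjoint with image in $I$, so $h_{w\ov w}=c\Pi$ and $\psi:=\tau_w=cs^{-1}\Pi$. Now take $X=W=w$ in \eqref{eq:A}. The left side is $2c\tau$, and the right side vanishes on $\Lambda^2I^\perp$. So $S_{\ov w}=s\tau$ vanishes on $\Lambda^2I^\perp$. Altogether,
\begin{equation}\label{eq:Sw}
S_{\ov w}=c\,\Pi\epsilon_w^*,\qquad \tau=\psi\epsilon_w^*,\qquad S(Y\wedge w)=c\,\Pi Y\wedge w\quad(Y\in V),
\end{equation}
where the last formula is the adjoint of the first.

\smallskip
{\em Step 3: determination of $S$.} By \eqref{eq:Sw}, $S$ preserves $V\wedge w$ and hence $\Lambda^2w^\perp$. Let $Y,Z,W\perp w$. Then $\tau(Y\wedge Z)=0$ and $h_{w\ov W}Y=-c(\Pi Y,W)w$, so \eqref{eq:A} with $X=w$ becomes
\[
(S_{\ov W}\wh\psi-\psi S_{\ov W})(Y\wedge Z)=c\,(\Pi Z,W)\,\psi Y-c\,(\Pi Y,W)\,\psi Z .
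\]
Choose a unitary basis of $w^\perp$ with $\psi e_i=\psi_ie_i$ and $\Pi e_i=\pi_ie_i$. Here $\psi_i>0$ when $\pi_i=1$, and $\psi_i=0$ when $\pi_i=0$. The last equation says
\begin{equation}\label{eq:comp}
(\psi_i+\psi_k-\psi_j)S^{j\ell}_{ik}=c\,(\psi_i\pi_k\delta_{ij}\delta_{k\ell}-\psi_k\pi_i\delta_{kj}\delta_{i\ell}).
\end{equation}
If $i\neq k$ and $\pi_i=\pi_k=1$, we get $\psi_kS^{ik}_{ik}=c\psi_i$ and $\psi_iS^{ik}_{ik}=c\psi_k$, so $\psi_i=\psi_k$. Thus $\psi$ is a positive multiple of $\Pi$, and \eqref{eq:comp} becomes
\[
(\pi_i+\pi_k-\pi_j)\,C^{j\ell}_{ik}=0,\qquad C^{j\ell}_{ik}:=S^{j\ell}_{ik}-c\,\pi_i\pi_k(\delta_{ij}\delta_{k\ell}-\delta_{kj}\delta_{i\ell}).
\]
The tensor $C$ has the same symmetries as $S$. So $C^{j\ell}_{ik}\neq0$ implies $\pi_j=\pi_\ell=\pi_i+\pi_k$ and $\pi_i=\pi_k=\pi_j+\pi_\ell$, which forces all four numbers to be zero.

Put $V'=I\oplus\C w$. Together with \eqref{eq:Sw}, we have shown that $S$ is the sum of $c\Id$ on $\Lambda^2V'$ and an operator on $\Lambda^2V'^\perp$. Hence $V'$ is invariant, so $V'=V$ and $S=c\Id$. Finally $s=(\dim V-1)c\Id$, and Lemma \ref{lem:trace} gives $\tau_0=\epsilon^*_{\chi_{\tau_0}}/(\dim V-1)$, which has the stated form.
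\end{proof}

\section{Pair symmetric manifolds and proof of Theorem \ref{main}}\label{sec4}

We first compute the derivative of the torsion of a conformally K\"ahler metric.

\begin{lemma}\label{lem:conf}
Let $g=f^{-1}\tilde g$, where $\tilde g$ is K\"ahler of dimension $m\geq2$, and let $\lambda=\partial\log f$. Then
\begin{equation}\label{eq:lck}
T(X\wedge Y)=\lambda(Y)X-\lambda(X)Y
\end{equation}
and, with inner products and norms taken for $g$,
\begin{equation}\label{eq:dlambda}
(\nb_X\lambda)(Y)=\frac{\Hess_{\tilde g}f(X,Y)}{f},\qquad(\nb_{\ov W}\lambda)(Y)=\frac{\Hess_{\tilde g}f(Y,\ov W)}{f}-|\lambda|^2(Y,W).
\end{equation}
A concircular model is pair symmetric, with $S=c\Id$, where $c=\kappa-|\lambda|^2=\mu/f$. The function $c$ is nowhere zero and is not constant on any non-empty open set.
\end{lemma}

\begin{proof}
Let $\tilde\nabla$ be the Levi-Civita connection of $\tilde g$. On $V$ we have $\nabla^c=\tilde\nabla-\lambda\otimes\Id$, which gives \eqref{eq:lck}. Write $\lambda=(\cdot,\lambda^\sharp)$. By \eqref{eq:conn},
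\[
\nb_XY=\tilde\nabla_XY-\lambda(Y)X,\qquad\nb_{\ov W}Y=\tilde\nabla_{\ov W}Y-\ov{\lambda(W)}\,Y+(Y,W)\lambda^\sharp,
\]
and \eqref{eq:dlambda} follows. Note that $|\lambda|^2=|df|_{\tilde g}^2/2f$. For a concircular model we thus get $\nb_XT=0$ and $\nb_{\ov W}T=c\,\epsilon_W^*$, so Lemma \ref{lem:ZZ} gives pair symmetry. If $f$ were constant on an open set, then \eqref{eq:model} would give $\kappa=0$ and $\mu=0$.
\end{proof}

\begin{lemma}\label{lem:parallel}
On a pair symmetric manifold, $\nb$-parallel transport maps $V_0$ to $V_0$ and blocks of $S$ to blocks of $S$.
\end{lemma}

\begin{proof}
Trivialize $V$ by parallel transport along a curve with velocity $X+\ov X$. By \eqref{eq:system}, the pair $(T,S)$ solves the ordinary differential equation
\begin{equation}\label{eq:ode}
\dot T=\epsilon_X^*S,\qquad\dot S=-\tfrac12(SL_X+L_X^*S).
\end{equation}
Fix the decomposition \eqref{eq:blocks} at the initial point. Let $\mathcal W$ be the real vector space of pairs $(T,S)$ such that $T$ satisfies \eqref{eq:adapted} and $S=\sum_{a\geq1}S_a$ with $S_a$ a self-adjoint operator on $\Lambda^2V_a$. The initial value lies in $\mathcal W$ by Lemma \ref{lem:split}. For a pair in $\mathcal W$, the map $\epsilon_X^*S$ satisfies \eqref{eq:adapted}. Also, the formula
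\[
L_X(Y\wedge Z)=T_XY\wedge Z+Y\wedge T_XZ+T(Y\wedge Z)\wedge X
\]
shows that $L_X$ preserves $V_a^\perp\wedge V=(\Lambda^2V_a)^\perp$, so $S_aL_X$ is an operator on $\Lambda^2V_a$ extended by zero. Hence the right side of \eqref{eq:ode} lies in $\mathcal W$, and by uniqueness the solution stays in $\mathcal W$.

So parallel transport maps $V_0$ into $V_0$ and blocks to invariant subspaces. By Lemma \ref{lem:split}(1) it maps every invariant subspace to an invariant subspace. The same applies to the reversed curve, and the lemma follows.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
The Bismut connection of a product is the product connection. BTP manifolds and concircular models are pair symmetric by Lemmas \ref{lem:ZZ} and \ref{lem:conf}, so their products are too. In such a product the blocks of $S$ are the spaces $T^{1,0}M_a$ with $a\geq1$. Hence the last sentence of the theorem follows from Lemma \ref{lem:parallel}.

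Conversely, let $g$ be pair symmetric. We may assume that $M$ is simply connected. Then the holonomy group of $\nb$ is connected. It permutes the finitely many blocks, so it preserves each of them. Thus \eqref{eq:blocks} is a decomposition into $\nb$-parallel subbundles. By \eqref{eq:adapted},
\[
T=T^{(0)}+\sum_{a\geq1}\big(T^{(a)}+\beta^{(a)}\big),\qquad T^{(a)}:\Lambda^2V_a\to V_a,\quad\beta^{(a)}:\Lambda^2V_a\to V_0 .
\]
From \eqref{eq:system} we get $\nb T^{(0)}=0$ and $\nb_{\ov W}T^{(a)}=\epsilon_W^*S_a$ for $a\geq1$.

First we determine $T^{(a)}$ for $a\geq1$. Since $S_a$ is nowhere zero, $T^{(a)}\neq0$ on a dense open set. For $X\in V_a$, the operators $h_{X\ov X}$ and $K_X$ are those of $S_a$, extended by zero. So taking the component $\Lambda^2V_a\to V_a$ commutes with $\Phi^X_t$. It also takes maps compatible with $S$ to maps compatible with $S_a$. By Proposition \ref{prop:orbit}, we may therefore apply Proposition \ref{prop:rigid} to $(V_a,S_a,T^{(a)})$ on that dense set. By continuity,
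\begin{equation}\label{eq:block}
S_a=c_a\Id,\qquad T^{(a)}(X\wedge Y)=\lambda_a(Y)X-\lambda_a(X)Y
\end{equation}
on all of $M$. Here $c_a$ is a nowhere zero real function, and $\lambda_a$ is a section of $V_a^*$ which is non-zero on a dense set.

Next we show that $\beta^{(a)}=0$. Use a frame adapted to \eqref{eq:blocks}. As the summands are parallel, $R^b_{i\bar jk\bar\ell}=0$ when $e_k$ and $e_\ell$ lie in different summands. By \eqref{c2}, the same holds when $e_i$ and $e_j$ do. Take $e_i,e_k,e_\ell\in V_a$ and $e_j\in V_0$. Then $Q_{i\bar jk\bar\ell}=0$ and $S^{j\ell}_{ik}=0$. So \eqref{eq:Q} and \eqref{eq:adapted} give
\[
0=P^{j\ell}_{ik}=\sum_r\big(T^j_{ir}\ov{T^k_{\ell r}}-T^j_{kr}\ov{T^i_{\ell r}}\big).
\]
At a point where $\lambda_a\neq0$, choose $e_\ell$ so that $\lambda_a=|\lambda_a|(\cdot,e_\ell)$. Then $T^k_{\ell r}=-|\lambda_a|\delta_{kr}(1-\delta_{k\ell})$, and the equation becomes $(2-\delta_{i\ell}-\delta_{k\ell})T^j_{ik}=0$. Hence $\beta^{(a)}$ vanishes on a dense set, and so everywhere.

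Let $\mathcal D_a$ be the real distribution underlying $V_a$, for $0\leq a\leq p$. By \eqref{eq:conn}, $T^b(\mathcal D_a,\mathcal D_a)\subseteq\mathcal D_a$ and $T^b(\mathcal D_a,\mathcal D_a^\perp)=0$. So the Levi-Civita connection $\nabla=\nb-\frac12T^b$ preserves each $\mathcal D_a$, and $(\nabla_xJ)y=0$ for $y\in\mathcal D_a$ and $x\perp\mathcal D_a$. By de Rham's theorem, $M$ is locally a product $M_0\times\cdots\times M_p$ of Hermitian manifolds, and globally so if it is complete. The factor $M_0$ is BTP.

It remains to identify $M_a$ for $a\geq1$. We drop the index $a$. From \eqref{eq:block} one computes $L_X=2\lambda(X)\Id$, so \eqref{eq:system} becomes
\begin{equation}\label{eq:factor}
\nb_X\lambda=0,\qquad(\nb_{\ov W}\lambda)(Y)=c\,(Y,W),\qquad\partial c=-c\lambda .
\end{equation}
It follows that $\kappa=c+|\lambda|^2$ is constant, and that $\lambda=\partial\log f$ for $f=1/|c|$. The Chern connection of $\tilde g=fg$ is $\nabla^c+\lambda\otimes\Id$. It is torsion free by \eqref{eq:block}, so $\tilde g$ is K\"ahler. Comparing \eqref{eq:factor} with \eqref{eq:dlambda}, we get $\Hess_{\tilde g}f=\kappa\tilde g$ and $\mu=cf=\pm1$. Thus $M_a$ is a concircular model.
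\end{proof}

The next proof is the standard analysis of the first equation in \eqref{eq:model} (cf.\ \cite{Ta}).

\begin{proof}[{\bf Proof of Proposition \ref{prop:list}}]
Each metric in \eqref{eq:list} satisfies \eqref{eq:model}, with $f$ its denominator. Conversely, consider a concircular model, and take gradients with respect to $\tilde g$. If $\kappa=0$, then $\operatorname{grad}f$ and $J\operatorname{grad}f$ are non-zero parallel fields of $\tilde g$. This gives the last metric in \eqref{eq:list}.

If $\kappa\neq0$, put $r=|df|_{\tilde g}/|\kappa|$. Then
\[
f=\tfrac12\kappa r^2+\mu/\kappa,\qquad\Hess_{\tilde g}(r^2/2)=\tilde g .
\]
The flow $\Psi_t$ of $-\operatorname{grad}(r^2/2)$ satisfies $\Psi_t^*\tilde g=e^{-2t}\tilde g$. Where $r>0$ we have $|dr|_{\tilde g}=1$, so $\tilde g$ is locally a cone $dr^2+r^2g_N$. A small ball around a zero of $r$ is contracted to that point by $\Psi_t$. The norm of the curvature of $\tilde g$ is multiplied by $e^{2t}$ along the flow and stays bounded, so $\tilde g$ is flat on the ball. In both cases, rescaling $r$ gives a constant multiple of one of the first three metrics.
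\end{proof}

\section{BTP criteria and complete manifolds}\label{sec5}

If the torsion has the form \eqref{eq:lck} in dimension $m$, then a direct calculation gives
\begin{equation}\label{eq:lckdata}
\eta=(m-1)\lambda,\quad\|T\|^2=(m-1)|\lambda|^2,\quad B_{i\bar j}-\phi^j_i-\ov{\phi^i_j}=-2(m-2)\big(|\lambda|^2\delta_{ij}-\lambda_i\ov{\lambda_j}\big).
\end{equation}

\begin{proof}[{\bf Proof of Theorem \ref{thm:crit}}]
Let $\varphi$ be the coframe dual to $e$. On any Hermitian manifold (see the proof of \cite[Proposition 2.6]{ZZ}),
\[
\partial\ov\partial\omega^{n-1}=(\ov\partial\eta+\eta\wedge\ov\eta)\wedge\omega^{n-1},\qquad\ov\partial\eta=-\sum_{i,j}\big(\eta_{i,\bar j}+\ov{\phi^i_j}\big)\varphi_i\wedge\ov\varphi_j .
\]
Since $\tr\phi=|\eta|^2$, the form $\partial\ov\partial\omega^{n-1}$ vanishes exactly where $\tr s=\sum_i\eta_{i,\bar i}$ does. If $g$ is BTP, then $T$, $\eta$ and, by \eqref{eq:Q}, $\RQ$ are parallel. So (2)--(6) hold.

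Suppose that $g$ is not BTP. Then near every point it is a product as in Theorem \ref{main} with $p\geq1$. On a concircular model of dimension $m$ we have $\eta_{i,\bar j}=(m-1)c\,\delta_{ij}$ with $c\neq0$, so (6) fails. Moreover $|\lambda|^2=\kappa-c$, and \eqref{eq:Q} and \eqref{eq:lckdata} give
\begin{gather*}
\tr\RQ=-(m-1)\big((m+4)c+2(m-2)\kappa\big),\qquad\RQ_{\chi\ov\chi}=-3(m-1)^3c\,(\kappa-c),\\
|\eta|^2=(m-1)\|T\|^2=(m-1)^2(\kappa-c),\qquad\tr s=m(m-1)c .
\end{gather*}
Each of these five functions is a non-constant polynomial in $c$. By Lemma \ref{lem:conf}, none is constant on a non-empty open subset of the model. On a product, each is the sum of the corresponding functions of the factors. Hence (2)--(5) fail as well.
\end{proof}

For Corollary \ref{cor:opt} we need to know that neither \eqref{c1} nor \eqref{c2} can be omitted.

\begin{example}\label{ex1}
On $\{z\in\C^2:x=\mathrm{Re}\,z\neq0\}$ let $u=|x|$, $f=e^u$ and
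\[
\omega=f^{-1}\ii\,\partial\ov\partial f=\ii\,(\partial\ov\partial u+\partial u\wedge\ov\partial u).
\]
This is a positive form, with $\eta=\lambda=\partial u$. The dual vector field is $\chi=2|x|^{-1}\sum_ix_i\,\partial/\partial z_i$, so $|\lambda|^2=\chi(u)=1$. By \eqref{eq:dlambda}, $\nb_{\ov W}T=0$ for all $W$. Lemma \ref{lem:ZZ} and \eqref{eq:lckdata} show that \eqref{c2} holds and that $\RQ=0$. So \eqref{c3} and \eqref{c4} hold too. The metric is not BTP, because $\chi$ is not holomorphic, whereas it is holomorphic on non-balanced BTP manifolds by \cite[Proposition 1.7]{ZZ}.
\end{example}

\begin{example}\label{ex2}
Let $SU(2,1)$ be defined by the Hermitian form $\mathrm{diag}(1,-1,1)$, and let $M^3$ be its quotient by the diagonal torus, a classical flag domain. Let $\Omega$ be minus the Maurer--Cartan form, pulled back by a local section. Then $d\Omega=\Omega\wedge\Omega$, and $\Omega_{21}=\ov\Omega_{12}$, $\Omega_{32}=\ov\Omega_{23}$, $\Omega_{31}=-\ov\Omega_{13}$. Put
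\[
\varphi_1=\Omega_{12},\quad\varphi_2=\Omega_{23},\quad\varphi_3=\Omega_{13},\quad\alpha_1=\Omega_{22}-\Omega_{11},\quad\alpha_2=\Omega_{33}-\Omega_{22},
\]
and $\varphi_{i\bar j}=\varphi_i\wedge\ov\varphi_j$. The structure equations are
\begin{gather*}
d\varphi_1=-\alpha_1\wedge\varphi_1+\varphi_{3\bar2},\quad d\varphi_2=-\alpha_2\wedge\varphi_2-\varphi_{3\bar1},\quad d\varphi_3=-(\alpha_1+\alpha_2)\wedge\varphi_3+\varphi_1\wedge\varphi_2,\\
d\alpha_1=-2\varphi_{1\bar1}+\varphi_{2\bar2}+\varphi_{3\bar3},\qquad d\alpha_2=\varphi_{1\bar1}-2\varphi_{2\bar2}+\varphi_{3\bar3}.
\end{gather*}
So $\varphi$ is a unitary coframe of an invariant Hermitian structure. With the convention $\nabla^ce_i=\sum_j\theta^c_{ij}e_j$, the Chern connection has $\theta^c_{12}=0$, $\theta^c_{13}=-\varphi_2$ and $\theta^c_{23}=\varphi_1$. The only non-zero torsion components are $T^3_{12}=-T^3_{21}=3$, so $\eta=0$. By \eqref{eq:conn}, the Bismut connection matrix and its curvature $\Theta^b=d\theta^b-\theta^b\wedge\theta^b$ are
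\begin{gather*}
\theta^b=\begin{bmatrix}\alpha_1&0&2\varphi_2\\0&\alpha_2&-2\varphi_1\\-2\ov\varphi_2&2\ov\varphi_1&\alpha_1+\alpha_2\end{bmatrix},\\
\Theta^b=\begin{bmatrix}-2\varphi_{1\bar1}+5\varphi_{2\bar2}+\varphi_{3\bar3}&-4\varphi_{2\bar1}&-2\varphi_{3\bar1}\\
-4\varphi_{1\bar2}&5\varphi_{1\bar1}-2\varphi_{2\bar2}+\varphi_{3\bar3}&-2\varphi_{3\bar2}\\
-2\varphi_{1\bar3}&-2\varphi_{2\bar3}&-5\varphi_{1\bar1}-5\varphi_{2\bar2}+2\varphi_{3\bar3}\end{bmatrix}.
\end{gather*}
All entries of $\Theta^b$ have type $(1,1)$, which is \eqref{c1}. From $R^b_{i\bar jk\bar\ell}=\Theta^b_{k\ell}(e_i,\ov e_j)$ we find
\[
\RQ=\mathrm{diag}(-2,-2,4)-\mathrm{diag}(-8,-8,-2)=6\Id .
\]
So \eqref{c3} holds, and \eqref{c4} holds because $\chi=0$. But $R^b_{3\bar31\bar1}=1$ and $R^b_{1\bar13\bar3}=-5$. Thus \eqref{c2} fails and the metric is not BTP.
\end{example}

\begin{proof}[{\bf Proof of Corollary \ref{cor:opt}}]
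BTP metrics satisfy all four conditions. Conditions \eqref{c3} and \eqref{c4} imply statements (2) and (3) of Theorem \ref{thm:crit}, respectively, so the subsets described in the corollary are sufficient. Any other subset omits \eqref{c1}, or omits \eqref{c2}, or omits both \eqref{c3} and \eqref{c4}. It is then satisfied by Example \ref{ex1}, Example \ref{ex2}, or a concircular model, respectively, and none of these is BTP.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:complete}}]
The products in the statement are pair symmetric by Theorem \ref{main}. Conversely, let $M$ be complete and pair symmetric. By the proof of Theorem \ref{main}, its universal cover is the product of a complete BTP manifold $M_0$ and complete simply connected concircular models.

Consider one such model and put $u=-\log f$. By Lemma \ref{lem:conf}, $\nb du=-\mu e^ug$. The connections $\nb$ and $\nabla$ have the same geodesics, so $u''=-\mu e^u$ along every unit speed geodesic. Suppose $\mu<0$. Then $u$ is strictly convex along the geodesic, so it tends to $+\infty$ in at least one direction. Since $(u')^2=2|\mu|e^u+\mathrm{const}$, it does so in finite time, which contradicts completeness. Hence $\mu>0$, and \eqref{eq:model} gives $\kappa>0$ and $f\geq\mu/\kappa$. So $\tilde g=fg$ is complete. As $\Hess_{\tilde g}f=\kappa\tilde g$, the function $f$ has a unique minimum, and its negative gradient flow contracts the whole model to that point. As in the proof of Proposition \ref{prop:list}, $\tilde g$ is flat. The model is therefore $\C^m$ with $f=\frac12\kappa r^2+\mu/\kappa$. After a dilation, its metric is a constant multiple of $g_m$.

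Write the universal cover as $M_0\times F$, where $F=\prod_a(\C^{m_a},t_ag_{m_a})$. A deck transformation preserves $V_0=T^{1,0}M_0$ and its orthogonal complement. So it has the form $(\gamma_0,\gamma)$, with $\gamma$ a holomorphic isometry of $F$. The origin is the only zero of the torsion of $F$, so $\gamma(0)=0$. The differential of $\gamma$ at $0$ permutes the blocks $\C^{m_a}$ and preserves the numbers $c_a(0)$, which determine the $t_a$. It is therefore unitary, and as a linear map it is an isometry of $F$. Hence it coincides with $\gamma$.

It follows that $\pi_1(M)$ acts freely and properly discontinuously on $M_0\times\{0\}$, and that $M$ is a flat unitary vector bundle over the complete BTP manifold $M_0/\pi_1(M)$. Over a small open subset of the base, $M$ is a Riemannian product with fiber $F$. Since $\int_{\C^m}(1+|z|^2)^{-m}=\infty$, the volume of $M$ is infinite when $p\geq1$.
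\end{proof}

\end{document}
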